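\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{equation}%
(\theequation)\ \textit{#1}\ }

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\xt}{{}^\tau\!}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title{\textbf{The twisted equivariant Chern character as a trace}}
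\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Freed, Hopkins and Teleman which
computes the completions of complexified twisted equivariant $K$-theory from
fixed-point sets. The isomorphism is a weighted sum of ordinary Chern
characters on a bundle of frames. On an orbit, it is the Taylor expansion of
a class function.
\end{abstract}

\section*{Introduction}

An action of a compact Lie group $G$ on a space $X$, together with a twisting
$\tau$ of class $[\tau]\in H^3_G(X;\bZ)$, determines the twisted $K$-groups
$\xt K_G^*(X)$ \cite{as04,fht1}. After complexification, these are modules
over the ring of polynomial class functions on $G$, and can be studied one
conjugacy class at a time. Without the twisting, this method goes back to
Segal \cite{segK}, and it describes equivariant $K$-theory by the cohomology
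of fixed-point sets \cite{as89,bg,dv}. The twisted version is due to Freed,
Hopkins and Teleman \cite[Thm.~3.9]{fht}. For a finite $G$-CW complex $X$, it
states that
\[
\xt K_G^*(X)^\wedge_g\;\cong\;\xt H^*_{Z(g)}\bigl(X^g;\xt\cL(g)\bigr),
\]
where the left side is the completion at the class of $g\in G_\bC$, the group
$Z(g)$ is the centraliser, and $\xt\cL(g)$ is a flat line bundle defined by
the twisting.

The original proof is the only one we know in this generality. It first
restricts to $Z(g)$, by means of an \'etale slice. On a covering of $X^g$, it
then descends the twisting to the group $Z(g)/\langle g\rangle$ and applies a
twisted form of the Atiyah--Segal completion theorem \cite{as69}, for which a
proof was later supplied by Lahtinen \cite{lah}. Next comes the
non-equivariant twisted Chern isomorphism, obtained by classifying lifts in
rational homotopy theory. A second completion and a calculation in the Cartan
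model finish the argument. Later work treats orbifolds and finite groups
\cite{tx1,dsv}, a variant completed along a circle \cite[\S8]{jt}, and
localised maps out of equivariant cyclic homology \cite{tx2}.

Here, we define the isomorphism by one formula and check it on orbits. We use
no completion theorem, slice theorem, auxiliary twisting or Cartan model, and
we assume no twisted Chern character. The inputs are the formal properties of
twisted $K$-theory, the ordinary Chern character, the Hirsch lemma, and the
classical facts about compact groups listed in \eqref{notation}.

\medskip\noindent\textit{Notation:}
$K$-theory and cohomology have complex coefficients unless $\bZ$ is written,
and Lie algebras are complexified. The circle group is $\bT$. For a graded
space $V^*$, we write $V^{**}=\prod_nV^n$, graded mod $2$.

\section{The idea}

When $G$ is finite and $\tau=0$, one restricts a vector bundle $V$ to $X^g$,
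splits it into eigenbundles $V_\chi$ for $g$, and forms
\begin{equation}\label{formula}
\sum\nolimits_\chi \chi(g)\,ch(V_\chi).
\end{equation}
We shall use the same formula in general. A twisting creates two
difficulties: the $V_\chi$ are only projective objects, and the eigenvalues
$\chi(g)$ are multi-valued sections of $\xt\cL(g)$. The weighted sum of
eigenbundles is proposed as a heuristic in \cite[\S3.22]{fht}, and set aside
there for want of an equivariant $K$-theory with coefficients in a flat line
bundle.

The remedy is to take the sum \emph{last}. We first pass to the homotopy
quotient of $X^g$ by $Z(g)$. The element $g$, being central, still acts on
the fibres of all bundles there. We then pull back to the space $E$ of frames
of the twisting, where the eigenbundles become untwisted. Now \eqref{formula}
makes sense in the ordinary cohomology of $E$, with local coefficients.
Nothing is lost on $E$, because twisted cohomology embeds in its cohomology,
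as the space of classes which transform like $ch$ under a change of frame
(\S\ref{noneq}). When $X$ is a point, \eqref{formula} is the Taylor series at
$g$ of a character, and the theorem says that the completed class functions
are exactly the invariant power series (Lemma~\ref{taylor}).

Several of these ingredients have earlier sources. The covering by
eigenvalues and the reduction to orbits are taken from \cite{fht}. Taylor
expansion at $g$ underlies the untwisted results of \cite{bg,dv}.
Proposition~\ref{frames} is a form of the result of Bunke, Schick and
Spitzweck \cite{bss1,bss2} which recovers twisted cohomology from the
cohomology of the gerbe; Khorami \cite{kho} proved a counterpart in
$K$-homology, and Chern forms on the frame bundle appear in \cite{bcmms}.
Lemma~\ref{taylor} is the formal content of Luna's slice theorem \cite{luna}
for conjugation. We prove it by the Rees algebra argument familiar from
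theorems on formal functions (cf.~\cite{alper}). Our contribution is the order
of operations which makes \eqref{formula} rigorous, and the proof that
results.

\section{The non-equivariant ingredient}\label{noneq}

\para{Twisted cohomology.}
Let $\Omega^*(B)$ be Sullivan's commutative algebra of complex polynomial
forms on the singular simplices of a space $B$ \cite{sul}. For a subspace
$B'$ and a flat line bundle $\cL$, the $\cL$-valued forms vanishing on $B'$
compute $H^*(B,B';\cL)$. Given a closed form $\tau\in\Omega^3(B)$, one defines
$\xt H^*(B,B';\cL)$ as the cohomology of $\Omega^{**}(B,B';\cL)$ under
$d+\tau$. This is the definition of \cite[\S2]{fht}, with the periodicity
variable set to $1$. It gives a cohomology theory on pairs over $B$.
Equivariant twisted cohomology is that of the homotopy quotient.

\para{Frames.}
Fix a separable, infinite-dimensional Hilbert space $\cH$. Its unitary group
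$\U(\cH)$ is contractible in the compact-open topology \cite{as04}, so
$\Pi=\U(\cH)/\bT$ is a $K(\bZ,2)$. Let $\Lambda\to\Pi$ be the line bundle
whose fibre at $\gamma$ is spanned by the unitary lifts of $\gamma^{-1}$. Then
$H^*(\Pi)=\bC[u]$, with $u=c_1(\Lambda)$.

For a bundle $\bP\to B$ of projective Hilbert spaces, the frames
$\phi:\bP(\cH)\to\bP_b$ form a principal $\Pi$-bundle $\pi:E\to B$, with
action $m:E\times\Pi\to E$. The class of the twisting $\bP$ is the
transgression of $u$.\footnote{The sign convention is immaterial: multiplying
$n$-forms by $i^n$ identifies the cohomologies of $d+\tau$ and $d-\tau$.}
Thus, if the form $\tau$ represents this class, there is
$\omega\in\Omega^2(E)$ with
\begin{equation}\label{omega}
d\omega=\pi^*\tau,\qquad [\omega]=u\ \text{ on every fibre}.
\end{equation}
Put $E'=\pi^{-1}(B')$, and pull back $\cL$ to $E$. The K\"unneth formula
defines an operator $D$ of degree $-2$ on $H^*(E,E';\cL)$, by
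\[
m^*c=c+u\,Dc+u^2(\cdots).
\]

\begin{proposition}\label{frames}
Suppose that each $H^n(B,B';\cL)$ is finite-dimensional. For any
$(\tau,\omega)$ satisfying \eqref{omega}, the map
$\alpha\mapsto e^\omega\pi^*\alpha$ is an isomorphism
\[
\xt H^*(B,B';\cL)\;\cong\;\{\,c\in H^{**}(E,E';\cL) : Dc=c\,\}.
\]
\end{proposition}

\begin{proof}
Let $C=\Omega^*(B,B';\cL)[w]$, where $w$ has degree $2$ and $dw=\tau$.
Substituting $\omega$ for $w$ gives a quasi-isomorphism
$C\to\Omega^*(E,E';\cL)$. This is the Hirsch lemma: both complexes compute
additive cohomology theories on pairs over $B$, and over a point the map
induces $\bC[w]\cong H^*(\Pi)$. Filtering by powers of $w$ shows that each
$H^n(C)$ is finite-dimensional.

The derivative $\partial=\partial/\partial w$ commutes with $d$, and we claim
that it induces $D$. The form $\theta=m^*\omega-\omega$ on $E\times\Pi$ is
closed. It vanishes on $E\times\{1\}$ and represents $u$ on each
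$\{\phi\}\times\Pi$, so its class is $u$. For a cocycle $f\in C$,
\[
m^*f(\omega)=f(\omega+\theta)
=\sum\nolimits_k\frac{\theta^k}{k!}\,(\partial^kf)(\omega),
\]
and the coefficient of $u$ in the class of this form is $[\partial f]$, as
claimed.

Now $C^{**}$ consists of all power series in $w$ with coefficients in
$\Omega^{**}(B,B';\cL)$. The equation $\partial f-f=h$ has a unique solution
with any given constant term, so we have an exact sequence of complexes
\[
0\to\bigl(\Omega^{**}(B,B';\cL),\,d+\tau\bigr)
\xrightarrow{\ e^w\ }C^{**}\xrightarrow{\ \partial-1\ }C^{**}\to0 .
\]
It remains to see that $D-1$ is surjective on $\prod_nH^n(C)$. In each parity,
its cokernel is $\lim^1$ of the tower of maps $D:H^{n+2}(C)\to H^n(C)$. This
vanishes, because the spaces are finite-dimensional.
\end{proof}

\section{The main result}

\para{Notation.}\label{notation}
Let $G$ be a compact Lie group, not necessarily connected, and let
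$g\in G_\bC$ be \emph{normal}, that is, commuting with its adjoint. Let
$A=\langle g\rangle$ be the intersection of $G$ with the algebraic subgroup
generated by $g$. Let $Z=Z(g)$ be the centraliser of $g$ in $G$, with Lie
algebra $\frz$, and write $X^g$ for the fixed-point set of $A$. The
complexified representation ring $\bC R_G$ is the ring of regular class
functions on $G_\bC$. Those vanishing at $g$ form an ideal $\frm$, and
$(-)^\wedge_g$ denotes $\frm$-adic completion. We use four classical facts,
the first of which is already presupposed in the statement of the theorem.

\begin{itemize}\itemsep0ex
\item[(a)] The element $g$ is semisimple, and its conjugacy class in $G_\bC$
is closed. It generates the algebraic group $A_\bC$, and its centraliser is
$Z_\bC$. The group $A$ is topologically cyclic and central in $Z$. Evaluation
is a bijection from $G$-conjugacy classes of normal elements to maximal ideals
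of $\bC R_G$ (see \cite{kn}).
\item[(b)] The ring $\bC R_G$ is Noetherian, and $\bC R_H$ is a finite module
over it for each closed subgroup $H$ \cite[\S3]{segR}.
\item[(c)] (Hilbert; see \cite[Ch.~1]{git}.) Taking invariants is exact on
rational $G_\bC$-modules. If $G_\bC$ acts rationally on a finitely generated
commutative algebra $R$, and compatibly on a finite $R$-module $N$, then $R^G$
is finitely generated and $N^G$ is a finite $R^G$-module.
\item[(d)] (Borel \cite{bor}.) For a one-dimensional representation $L$ of
$\pi_0G$, we have $H^{**}(BG;L)=(L\otimes\bC[[\frg]])^G$, where $\bC[[\frg]]$
is the ring of formal functions of $\xi\in\frg$. The Chern character of a
representation $V$ is $\Tr_V(e^\xi)$.
\end{itemize}

\para{Cycles.}\label{cycles}
We recall the definition and formal properties of twisted $K$-theory
\cite{as04,fht1}. Every class in $H^3_G(X;\bZ)$ is represented by a
$G$-equivariant bundle $\bP\to X$ of infinite-dimensional projective Hilbert
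spaces, and this is our twisting $\tau$. Equivariant bundles are required to
be products near each point, equivariantly for its stabiliser.

A cycle for $\xt K^0_G(X,X';\bZ)$ consists of a $\bZ/2$-graded $G$-Hilbert
bundle $W$ and an invariant family $F$ of odd self-adjoint operators on the
fibres of $\bP\otimes W$. The family is continuous in the compact-open
topology and invertible over $X'$, and $F^2-1$ is compact and norm-continuous.
Cycles are added by direct sum, and are taken modulo homotopy and invertible
families. The result is a $2$-periodic cohomology theory on finite $G$-CW
pairs over $X$.

Over an orbit $G/H$, the action on the fibre at the base-point defines a
central extension $\tilde H$ of $H$ by $\bT$. The group $\xt K^1_G(G/H)$
vanishes, and $F\mapsto\ker F$ identifies $\xt K^0_G(G/H)$ with the span of
the representations of $\tilde H$ of \emph{weight one}, meaning those on which
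$\bT$ acts by its identity character.

\para{The flat line bundle.}
We follow the definition in \cite[(3.7)]{fht}. For $y\in Y:=X^g$, the action
of $A$ on $\bP_y$ defines a central extension $\tilde A_y$, which is abelian
because $A$ is topologically cyclic. Its weight-one characters $\chi$ form a
torsor for the character group of $A$. As $y$ varies, they form a
$Z$-equivariant covering space $\tilde Y\to Y$.

Let $\cL_y$ be the line of weight-one functions on the fibre of
$(\tilde A_y)_\bC\to A_\bC$ over $g$. Each $\chi$ restricts to a non-zero
vector $\chi(g)\in\cL_y$. Declaring these vectors to be flat gives the
$Z$-equivariant flat line bundle $\cL=\xt\cL(g)$ on $Y$.

\para{Fixed points in an orbit.}\label{orbit}
A coset $kH\in G/H$ is fixed by $A$ exactly when $k^{-1}gk\in H_\bC$. Two such
cosets lie in the same $Z$-orbit exactly when the elements $k^{-1}gk$ are
$H$-conjugate. By (a), applied to $H$ and to $G$, the $Z$-orbits in $(G/H)^g$
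therefore correspond bijectively to the maximal ideals of $\bC R_H$ over
$\frm$. By (b), there are finitely many. In particular, if $X$ is a finite
$G$-CW complex, then $X^g$ is a finite $Z$-CW complex.

\begin{theorem}[Freed--Hopkins--Teleman]\label{main}
For any compact Lie group $G$, finite $G$-CW complex $X$, twisting $\tau$ and
normal element $g\in G_\bC$, there is a natural isomorphism
\[
ch_g:\ \xt K_G^*(X)^\wedge_g\ \xrightarrow{\ \sim\ }\
\xt H_Z^*\bigl(X^g;\xt\cL(g)\bigr).
\]
It is $\bC R_G$-linear, a representation $V$ acting on the right by the class
$\Tr_V(ge^\xi)\in H^{**}(BZ)$. The same holds for finite $G$-CW pairs.
\end{theorem}

We deduce this from two propositions, one constructing the map and the other
testing it.

\begin{proposition}\label{construct}
There is a $\bC R_G$-linear transformation $ch_g$ from $\xt K^*_G(-)$ to
$\xt H^*_Z\bigl((-)^g;\cL\bigr)$, as cohomology theories on finite $G$-CW
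pairs over $X$. It extends to the completion at $g$, and commutes with
restriction to closed subgroups containing $A$.
\end{proposition}

\begin{proposition}\label{test}
For any twisting on an orbit $G/H$, the $\bC R_G$-module $\xt K_G^*(G/H)$ is
finite, and $ch_g$ is an isomorphism on its completion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The groups of a cell $G/H\times(D^n,S^{n-1})$ are suspensions of those of the
orbit. By induction on cells, all the $\xt K$-groups in question are finite
modules over the Noetherian ring $\bC R_G$, so completion preserves their long
exact sequences. A second induction on cells, using the five lemma, proves the
theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construct}]
\emph{Eigenbundles.} Let $(W,F)$ be a cycle on $(X,X')$, and put
$B=EZ\times_ZY$. All our $Z$-equivariant objects over $Y$ descend to $B$.
Since $A$ is central in $Z$, it still acts on the fibres of $\bP$ and $W$
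there, commuting with $F$. Let $E\to B$ be the frame bundle of $\bP$, let $E'$
be the part coming from $X'$, and let $p:\tilde E\to E$ be the covering induced
from $\tilde Y$.

A frame $\phi$ at $b$ makes $\cH\otimes W_b$ a weight-one representation of
$\tilde A_b$, and turns $F$ into an operator on it which commutes with
$\tilde A_b$. To the point $(\phi,\chi)\in\tilde E$, attach the restriction of
this operator to the $\chi$-eigenspace. By equivariant local triviality, we
obtain an \emph{untwisted} Fredholm family $\tilde F$ on a Hilbert bundle over
$\tilde E$.

Let $S\subset\tilde E$ be the closed set where $\tilde F$ is not invertible.
It misses $p^{-1}(E')$. Locally on $E$, it meets only finitely many sheets.
Indeed, at a given point, the compact operator $F^2-1$ has norm less than
$1/2$ on all but finitely many eigenspaces; by norm-continuity, it has norm
less than $1$ on all of these throughout a neighbourhood. The index of
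$\tilde F$ has an ordinary Chern character\footnote{It is enough to define it
compatibly on the finite CW pairs mapping to
$(\tilde E,\tilde E\setminus S)$, since the coefficients are a field.}
\[
ch(\tilde F)\in H^{**}(\tilde E,\tilde E\setminus S).
\]

\emph{The sum over sheets.} A lift $\tilde\sigma$ to $\tilde E$ of a singular
simplex $\sigma$ in $E$ is a continuous choice of $\chi$ along $\sigma$. It
therefore defines a flat section $\tilde\sigma(g)$ of $\cL$ along $\sigma$.
For a singular cochain $c$ of $(\tilde E,\tilde E\setminus S)$, put
\[
(\tr_g\,c)(\sigma)=\sum\nolimits_{\tilde\sigma}
c(\tilde\sigma)\,\tilde\sigma(g).
\]
By compactness, only finitely many lifts meet $S$, so the sum is finite. The
lifts of $\sigma$ correspond bijectively to those of each face, so $\tr_g$ is
a cochain map, with values in the $\cL$-valued cochains of $(E,E')$. It is
linear over the cochains of $E$, commutes with base change, and is unaffected
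by enlarging $S$. The precise version of \eqref{formula} is
\[
ch_g(F):=\tr_g\,ch(\tilde F)\ \in\ H^{**}(E,E';\cL).
\]
This is additive, vanishes on invertible families, and is natural for maps of
pairs and for restriction to subgroups containing $A$. Naturality gives
homotopy invariance, so $ch_g$ is defined on $\xt K^0_G(X,X')$.

\emph{Change of frame.} For $\gamma\in\Pi$, any unitary lift of $\gamma^{-1}$
carries the representation and the operator at $\phi$ isomorphically to those
at $\phi\gamma$. Hence $m^*\tilde F\cong\tilde F\otimes\Lambda$ on
$\tilde E\times\Pi$. It follows that $m^*ch_g(F)=e^u\,ch_g(F)$, and so
$D\,ch_g(F)=ch_g(F)$. The finiteness hypothesis of Proposition~\ref{frames}
holds by \eqref{orbit} and (d). That proposition then places $ch_g(F)$ in
$\xt H^0_Z(X^g,X'^g;\cL)$. To make this identification natural, we choose
$(\tau,\omega)$ once and pull it back to all spaces over $X$.

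\emph{Products.} A $G$-vector bundle $V$ on $X$ splits over $Y$ into
eigenbundles $V_\alpha$, labelled by characters of $A$. The $\chi$-eigenspace
of $V\otimes F$ is the sum over $\alpha$ of $V_\alpha$ tensored with the
$\chi\alpha^{-1}$-eigenspace of $F$. Since
$\chi(g)=\alpha(g)\cdot(\chi\alpha^{-1})(g)$, we get
\begin{equation}\label{product}
ch_g(V\otimes F)=\Bigl(\sum\nolimits_\alpha\alpha(g)\,ch(V_\alpha)\Bigr)
\cdot ch_g(F).
\end{equation}
Taking for $V$ the Hopf bundle on $X\times S^2$ shows that $ch_g$ respects
Bott periodicity. It thus extends to all degrees by suspension. It commutes
with the connecting maps, as these are composed of suspensions and maps
induced by maps of pairs.

If $V$ is a representation, the first factor in \eqref{product} is
$\Tr_V(ge^\xi)$, which proves $\bC R_G$-linearity. For an element of $\frm$,
this factor has no constant term. So $ch_g$ sends
$\frm^n\cdot\xt K_G^*(X,X')$ to classes vanishing in degrees below $2n$. It
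therefore extends by continuity to the completion, and the equation $Dc=c$
persists in the limit.
\end{proof}

\para{Taylor series of characters.}
Proposition~\ref{test} rests on an algebraic lemma. Let $\tilde G$ be a
central extension of $G$ by $\bT$, and $\tilde Z$ the preimage of $Z$. Fix a
$Z$-invariant splitting $\tilde\frz=\frz\oplus\bC$ of its Lie algebra. Let
$\cO$ be the coordinate ring of $G_\bC$, and $M$ the $\cO$-module of
weight-one regular functions on $\tilde G_\bC$. This is the module of sections
of a conjugation-equivariant line bundle on $G_\bC$, whose fibre at $g$ we
call $L$. By the Peter--Weyl theorem, $M^G$ is the span of the weight-one
characters of $\tilde G$, and by (c) it is finite over $\cO^G=\bC R_G$. For
$f\in M$, we regard $f(\tilde ge^\xi)$ as a function of the lift $\tilde g$ of
$g$ and a power series in $\xi\in\frz$.

\begin{lemma}\label{taylor}
The map $f\mapsto f(\tilde ge^\xi)$ induces an isomorphism
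$(M^G)^\wedge_g\cong(L\otimes\bC[[\frz]])^Z$.
\end{lemma}

\begin{proof}
Let $\cC\cong G_\bC/Z_\bC$ be the conjugacy class of $g$, a smooth closed
subvariety of $G_\bC$. Let $I\subset\cO$ be its ideal, so that $I^G=\frm$.

We first compare the filtrations $\frm^nM^G$ and $(I^nM)^G$. Apply (c) to the
Rees algebra $\bigoplus I^n$ and the module $\bigoplus I^nM$. Their invariants
have finitely many homogeneous generators, of degrees at most $r$, say, with
$r\ge1$. A monomial of degree $(n+1)r$ in the invariant module contains at
least $n$ algebra generators of positive degree, and each of those lies in
$\frm$. Hence
\[
(I^{(n+1)r}M)^G\ \subset\ \frm^nM^G\ \subset\ (I^nM)^G,
\]
and we may complete using the filtration $(I^nM)^G$.

The tangent space to $\cC$ at $g$, translated to the identity, is the image of
$\mathrm{Ad}(g^{-1})-1$. As $g$ is semisimple, this is complementary to the
kernel $\frz$. So $\xi\mapsto ge^\xi$ identifies $\frz$ with the normal space
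to $\cC$ at $g$. Consequently, $I^nM/I^{n+1}M$ is the space of sections of the
homogeneous vector bundle on $\cC$ with fibre
$L\otimes\mathrm{Sym}^n\frz^*$. Exactness of invariants gives
\[
(I^nM)^G\big/(I^{n+1}M)^G\ \cong\ (I^nM/I^{n+1}M)^G\ \cong\
(L\otimes\mathrm{Sym}^n\frz^*)^Z .
\]
For $f\in(I^nM)^G$, the series $f(\tilde ge^\xi)$ has no terms of degree below
$n$, and the displayed isomorphism sends $f$ to its term of degree $n$. Our
map is thus an isomorphism on associated graded spaces, and therefore on
completions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
The module $\xt K^*_G(G/H)$ is finite over $\bC R_H$, by \eqref{cycles} and
the remark preceding the lemma. By (b), it is finite over $\bC R_G$.

\emph{Reduction to a point.} By the Chinese remainder theorem, its
$\frm$-adic completion is the sum of its completions at the maximal ideals of
$\bC R_H$ over $\frm$. Choose a point $y_i=k_iH$ in each $Z$-orbit of
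$(G/H)^g$, and let $H_i=k_iHk_i^{-1}$ be its stabiliser. By \eqref{orbit},
these maximal ideals are given by the elements $k_i^{-1}gk_i$. After
conjugating by $k_i$, we see that restriction to the $y_i$ gives the first of
the isomorphisms
\begin{align*}
\xt K_G^*(G/H)^\wedge_g&\cong\bigoplus\nolimits_i
\xt K^*_{H_i}(y_i)^\wedge_g,\\
\xt H_Z^*\bigl((G/H)^g;\cL\bigr)&\cong\bigoplus\nolimits_i
\xt H^*_{Z\cap H_i}(y_i;\cL).
\end{align*}
The second is the decomposition into $Z$-orbits. Now $Z\cap H_i$ is the
centraliser of $g$ in $H_i$, and $ch_g$ commutes with restriction. We may
therefore assume that $X$ is a point.

\emph{A point.} Here $\bP=\bP(\cH)$, for a weight-one representation $\cH$ of
a central extension $\tilde G$. We have $\xt K^*_G(X)=M^G$, and the fibre of
$\cL$ is $L$. The frame bundle is
\[
E=EZ\times_Z\Pi=\bigl(EZ\times\U(\cH)\bigr)/\tilde Z .
\]
Since $\U(\cH)$ is contractible, $E$ is a classifying space for $\tilde Z$.
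Write elements of $\tilde\frz$ as $\xi+t$, with $\xi\in\frz$ and with $e^t$
the identity character of $\bT$. By (d),
\[
H^{**}(E;\cL)=(L\otimes\bC[[\frz]])^Z[[t]].
\]
On the fibre $\Pi$, the class $t$ restricts to the Chern class of
$\U(\cH)\times_\bT\bC=\Lambda$, which is $u$. So \eqref{omega} is satisfied by
the zero $3$-form and a closed form representing $t$. By
Proposition~\ref{frames}, the target of $ch_g$ is the subspace
$e^t\cdot(L\otimes\bC[[\frz]])^Z$.

Let $(W,F)$ be a cycle, with graded kernel $V$. For $\hat\phi\in\U(\cH)$, the
maps $\hat\phi^{-1}\otimes1$ identify the bundle on $E$ associated to the
$\tilde Z$-module $\cH\otimes W$ with the one used to define $ch_g(F)$. We may
compute on the finite cover $B\tilde Z_0$, where $\tilde Z_0$ is the identity
component, since pull-back to it is injective in cohomology. There the
covering $\tilde E$ is trivial, and the index of $\tilde F$ on the sheet
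$\chi$ is associated to the eigenspace $V_\chi$. With traces taken in the
graded sense, (d) gives
\[
ch_g(F)=\sum\nolimits_\chi\chi(g)\,\Tr_{V_\chi}(e^{\xi+t})
=e^t\cdot\Tr_V(\tilde ge^\xi).
\]
Thus $ch_g$ is $e^t$ times the isomorphism of Lemma~\ref{taylor}.
\end{proof}

\begin{remark}
The map $ch_g$ factors through $\xt K_Z^*(X^g)^\wedge_g$. Applying the theorem
to both $(G,X)$ and $(Z,X^g)$ shows that the restriction
$\xt K_G^*(X)^\wedge_g\to\xt K_Z^*(X^g)^\wedge_g$ is an isomorphism. This is
\cite[Prop.~3.10]{fht}. Taking $G$ trivial gives the non-equivariant twisted
Chern isomorphism for finite complexes, over $\bC$. Both were inputs to the
original proof, and here they are consequences.
\end{remark}

\para{Example.}
Let $G=\bT$ act trivially on $X=S^1$, so that $H_G^*(X)$ is generated by $x$
of degree $2$ and $\vartheta$ of degree $1$. Take $[\tau]=k\,x\vartheta$, with
$k\neq0$. The holonomy of $\cL$ is $g^{\pm k}$, so the cohomology vanishes
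unless $g^k=1$. In that case, $H^*(E)$ is the cohomology of
$\bC[x,w]\otimes\bigwedge(\vartheta)$ with $dw=k\,x\vartheta$, and has as a
basis the classes $x^a$ and $\vartheta w^b$. The solutions of $Dc=c$ form the
line spanned by $\vartheta e^w$. We find one odd line at each $k$th root of
unity, in agreement with the Mayer--Vietoris calculation
$\xt K^0_\bT(S^1)=0$, $\xt K^1_\bT(S^1)=\bC[z^{\pm1}]/(z^k-1)$.

\end{document}
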